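\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\IX}{\mathbb{IXA}}
\newcommand{\sema}[1]{\llbracket #1\rrbracket}
\newcommand{\Inf}{\mathrm{inf}}
\newcommand{\Sep}{\mathit{Sep}}
\newcommand{\Err}{\mathit{Err}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\LAut}{\mathbf{L}_{\mathit{Aut}}}
\newcommand{\LAcc}{\mathbf{L}_{\mathit{Acc}}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{A Short Proof that the Fully Informative\\ Omega Regular Languages are Efficiently Teachable}
\author{Claude}
\date{Autonomous unpublished manuscript}

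\begin{document}
\maketitle

\begin{abstract}
\noindent
A sample of labeled words is characteristic for a language and a learner if the learner recovers the language from it, whatever correctly labeled words are added. Angluin and Fisman proved that for the fully informative languages of B\"uchi, coB\"uchi, parity, Rabin, Streett and Muller type, such samples can be constructed and learned from in polynomial time. How much machinery does this theorem need?

We give a short, self-contained proof. The learner finds the acceptance condition by a single loop that repairs the first error of its current hypothesis. The teacher replays the learner, using one inclusion algorithm for all six types. It works directly on the acceptor it is given, which need not be fully informative itself.
\end{abstract}

\section{Introduction}

In \emph{passive learning} an algorithm receives finitely many words, each marked as belonging or not belonging to an unknown language, and must produce an acceptor that agrees with them. Gold~\cite{Gol78} showed that every DFA has a small \emph{characteristic sample}, whose presence in the input forces a polynomial time learner to find the right language. A class of acceptors is \emph{efficiently teachable} if characteristic samples can be computed from its members in polynomial time~\cite{GM96,AF24}.

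Gold's argument identifies states with classes of the right congruence. A deterministic $\omega$-acceptor may need several states in one class, so the argument does not carry over to all regular $\omega$-languages. The languages for which one state per class suffices are called \emph{fully informative}~\cite{AF18}. Angluin, Fisman and Shoukry~\cite{AFS20} obtained polynomial learners and polynomial size samples for those of B\"uchi, coB\"uchi, parity and Muller type. Bohn and L\"oding~\cite{BL21} extended the RPNI algorithm to $\omega$-words and obtained a result of this kind that also covers Rabin conditions; they do not give a polynomial time teacher.

The full result is the main theorem of Angluin and Fisman~\cite{AF24}: for each of the six types, Streett included, there are a polynomial time learner and a polynomial time teacher, and the teacher may be given \emph{any} deterministic acceptor of that type for a fully informative language. Their proof occupies Sections~5--16 of~\cite{AF24}. It has four constructions of samples for acceptance conditions, three inclusion algorithms, and four further algorithms that convert the teacher's input into a fully informative acceptor.

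We prove the same theorem (Theorem~\ref{thm:main}) with one repair loop and one inclusion algorithm, and without a separate conversion. The main saving comes from analyzing the learner on the \emph{complete} sample, which labels every $\omega$-word, and bounding the length of this run by the size of an arbitrary deterministic acceptor for the language. The teacher then only has to replay the run. The conversion algorithms become a corollary of the proof. Canonical forests, normal forms and the Horn learning algorithm are not needed, and the only outside algorithms used are graph search and the computation of strongly connected components.

Several ingredients are borrowed. The construction of the automaton and the use of a default acceptor follow Gold~\cite{Gol78}, as adapted in~\cite{AFS20,AF24}. A teacher that simulates a learner on canonically chosen counterexamples is an idea of Goldman and Mathias~\cite{GM96}. Rabin pairs built from positive loops appear in~\cite{BL21,AF24}. Treating large loops first, and counting them by taking unions, comes from~\cite[Section~9]{AF24} and is related to the learning of Horn formulas~\cite{AFP92,AB11}; what we add is a short count against the given acceptor. Our Muller rule is that of~\cite[Section~16]{AF24}, and our rule for colors simplifies the level-by-level recoloring found there (see also~\cite{CM99,BL21}). Polynomial time inclusion is due to Clarke, Draghicescu and Kurshan~\cite{CDK93}, and the version we prove rests on the deletion procedure of Emerson and Lei~\cite{EL87}.

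After the definitions (Section~\ref{sec:prelim}) and an outline (Section~\ref{sec:outline}), we describe the learner in Sections~\ref{sec:aut} and~\ref{sec:acc}, the inclusion algorithm in Section~\ref{sec:inc}, and the teacher in Section~\ref{sec:teacher}. Section~\ref{sec:disc} has some closing remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Automata and acceptors.}
An \emph{automaton} $\M=\langle\Sigma,Q,q_\iota,\delta\rangle$ is deterministic and complete. For $w\in\Sigma^\omega$, let $\Inf_\M(w)$ be the set of states that the run on $w$ visits infinitely often. An \emph{acceptor} $\A=(\M,\alpha)$ adds a condition $\alpha$ that accepts or rejects each nonempty $C\subseteq Q$. Its language $\sema{\A}$ consists of the words $w$ for which $\Inf_\M(w)$ is accepted, and we also write $\Inf_\A$ for $\Inf_\M$. Say that $C$ \emph{satisfies} a pair $(G,B)$ of sets of states if $C$ meets $G$ and avoids $B$. The six types are as follows.
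\begin{center}
\begin{tabular}{lll}
Type & Condition & $C$ is accepted iff\\ \hline
B\"uchi & $F\subseteq Q$ & $C$ meets $F$\\
coB\"uchi & $F\subseteq Q$ & $C$ avoids $F$\\
parity & a coloring $\kappa:Q\to\mathbb{N}$ & $\min\kappa(C)$ is odd\\
Rabin & a list of pairs & $C$ satisfies some pair\\
Streett & a list of pairs & $C$ satisfies no pair\\
Muller & a list of sets & $C$ is on the list
\end{tabular}
\end{center}
For $X\in\{B,C,P,R,S,M\}$, a DXA is an acceptor of the type with initial $X$. Its size is $|\Sigma||Q|$ plus the length of its list, if it has one. Assuming completeness loses nothing, since a rejecting sink can be added in every type.

\paragraph{The fully informative classes.}
For $L\subseteq\Sigma^\omega$ and $x,y\in\Sigma^*$, write $x\sim_L y$ if $xz\in L\Leftrightarrow yz\in L$ for all $z\in\Sigma^\omega$. Two words that reach the same state of an acceptor for $L$ are $\sim_L$-equivalent. The automaton $\M_L$ has the classes of $\sim_L$ as states, starts in $[\varepsilon]$, and moves from $[x]$ to $[x\sigma]$ on $\sigma$. A DXA for $L$ is \emph{fully informative}, or an IXA, if its automaton is isomorphic to $\M_L$. The class $\IX$ consists of all DXAs that accept the same language as some IXA.

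\paragraph{Samples, learners and teachers.}
A \emph{sample} is a finite set of \emph{examples} $(uv^\omega,b)$, with $u\in\Sigma^*$, $v\in\Sigma^+$ and $b\in\{0,1\}$, in which no $\omega$-word has both labels. An example is written down using $u$ and $v$, and the \emph{length} of a sample is the sum of the numbers $|u|+|v|$. Label $1$ is \emph{positive} and label $0$ is \emph{negative}. Equality of examples can be tested in polynomial time, because $uv^\omega$ and $u'v'^\omega$ are equal once they agree on their first $\max(|u|,|u'|)+|v||v'|$ letters.

The \emph{complete sample} of $L$ is the infinite set
\[
\Lambda_L=\{(w,1)\mid w\in L\}\cup\{(w,0)\mid w\in\Sigma^\omega\setminus L\}.
\]
A set $T$ of labeled words is \emph{consistent} with $L$, and with any acceptor for $L$, if $T\subseteq\Lambda_L$. A \emph{learner} for a class maps each sample to a member of the class consistent with it. The learner knows $\Sigma$, and its time is measured in $|\Sigma|$ and the length of the sample. A sample $T_0\subseteq\Lambda_L$ is \emph{characteristic} for $L$ and a learner if the learner returns an acceptor for $L$ on every sample $T$ with $T_0\subseteq T\subseteq\Lambda_L$.

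A class is \emph{efficiently teachable} if, for some learner, a polynomial time algorithm (the \emph{teacher}) maps each member $\A$ to a characteristic sample for $\sema{\A}$. It is \emph{identifiable in the limit using polynomial time and data} if, for some polynomial time learner, each of its languages has a characteristic sample of length polynomial in the size of its smallest acceptor in the class~\cite{Hig97}.

\section{Outline of the proof}\label{sec:outline}

\subsection{Duality and colorings}\label{ssec:dual}

Reading the pairs of a Streett acceptor as a Rabin condition complements its language, and a language has the same right congruence as its complement. A learner and a teacher for the Rabin type therefore give a learner and a teacher for the Streett type, by flipping all labels. So we construct them only for the other five types.

We regard a B\"uchi set $F$ as the coloring that is $1$ on $F$ and $2$ elsewhere, and a coB\"uchi set $F$ as the coloring that is $0$ on $F$ and $1$ elsewhere. In a parity condition on $n$ states, replacing the $r$-th smallest color $c$ (counting from $r=0$) by $2r+(c\bmod 2)$ does not change which sets are accepted. Thus the B\"uchi, coB\"uchi and parity conditions are, up to equivalence, the colorings with values in
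\[
[\lo..\hi]=[1..2],\qquad [0..1],\qquad [0..2n],\qquad\text{respectively.}
\]

\subsection{Loops}

A \emph{loop} of $\M$ is a set of the form $\Inf_\M(w)$.

\begin{proposition}\label{prop:loops}
The union of two loops with a common state is a loop. The following can be computed in polynomial time: the maximal loops contained in a given set $V$ of states; a word $uv^\omega$ with a given loop; and the loop of a given word $uv^\omega$.
\end{proposition}

\begin{proof}
The loops are exactly the state sets of reachable closed walks of positive length, and two such walks can be joined at a common state. The maximal loops in $V$ are the reachable strongly connected components of the graph induced on $V$ that contain an edge. For a loop $C$, let $u$ lead to a state of $C$, and let $v$ label a closed walk from there made of at most $|C|$ shortest nonempty paths inside $C$ and visiting all of $C$. Finally, $\Inf_\M(uv^\omega)$ is the set of states visited while reading $v^{|Q|}$ after $uv^{|Q|}$.
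\end{proof}

\subsection{The default acceptor}

\begin{proposition}\label{prop:default}
Given a sample $T$, a member of $\IX$ consistent with $T$ can be built in polynomial time.
\end{proposition}

\begin{proof}
Let $N$ be the length of $T$ and let $\ell=N^2+N+1$. Distinct words of $T$ differ within their first $\ell$ letters. Hence $T$ is consistent with the language $K$ of words that share their first $\ell$ letters with a positive example. To accept $K$, take the prefix tree of depth $\ell$ of the positive examples, merge the nodes at depth $\ell$ into an accepting sink, and send missing transitions to a rejecting sink. The only loops are sinks, so a condition of any type will do. In $\M_K$, too, every word of length $\ell$ leads to a sink, from which either all or no continuations are in $K$. So $\M_K$ also carries a condition of any type for $K$.
\end{proof}

\subsection{Overview}

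The learner has two phases: $\LAut$ builds an automaton $\M$, and $\LAcc$ equips it with a condition or fails. On failure the learner returns the acceptor of Proposition~\ref{prop:default}. Each phase reads the sample through a single operation, called $\Sep$ and $\Err$ respectively, and both operations make sense for infinite sets of labeled words. We show that on $\Lambda_L$ the two phases make polynomially many calls, and find an IXA for $L$ if there is one. We then show that the value of each call is fixed by a few examples that the teacher can compute. These examples form the characteristic sample.

\section{Learning the automaton}\label{sec:aut}

For a set $T$ of labeled words and $x,y\in\Sigma^*$, let $\Sep_T(x,y)$ be true if there is a $z$ such that $xz$ and $yz$ have opposite labels in $T$. We then say that $x$ and $y$ are \emph{separated}. On a sample this takes polynomial time: for each two oppositely labeled examples, remove the prefixes $x$ and $y$ if they are present, and compare what remains.

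The algorithm $\LAut$ uses finite words as states. It starts with $Q=\{\varepsilon\}$ and $q_\iota=\varepsilon$. While some $\delta(x,\sigma)$ is undefined, it takes the first such $x\sigma$, ordering words by length and then alphabetically. If some $y\in Q$ is not separated from $x\sigma$, it sets $\delta(x,\sigma)$ to the first such $y$. Otherwise it adds $x\sigma$ to $Q$ and sets $\delta(x,\sigma)=x\sigma$.

\begin{lemma}\label{lem:aut}
Let $T$ be consistent with an acceptor with $m$ states. Then $\LAut$ halts on $T$ with an automaton $\M$ of at most $m$ states, and every acceptor $(\M,\alpha)$ consistent with $T$ is fully informative. If $T=\Lambda_L$, then $\M$ is isomorphic to $\M_L$.
\end{lemma}

\begin{proof}
The words in $Q$ are pairwise separated, so they are pairwise inequivalent for every language consistent with $T$. In particular they reach different states of the given acceptor, and $|Q|\le m$. Also, each word $x\in Q$ leads $\M$ to the state $x$. So if $(\M,\alpha)$ is consistent with $T$, its states are reachable and accept pairwise different languages, which makes it fully informative.

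If $T=\Lambda_L$, then words that are not separated are $\sim_L$-equivalent. Hence $\delta(x,\sigma)\sim_L x\sigma$ for all $x$ and $\sigma$, and the injective map $x\mapsto[x]$ preserves the initial state and the transitions. It is onto because every state of $\M_L$ is reachable.
\end{proof}

\section{Learning the acceptance condition}\label{sec:acc}

\subsection{The algorithm}

Let $\M$ be the automaton returned by $\LAut$, with states $Q=\{q_1,\dots,q_n\}$ in order of creation. An \emph{error} of a hypothesis $\Hy=(\M,\alpha)$ on $T$ is a pair $(b,\Inf_\M(w))$ such that $(w,b)\in T$ and $\Hy$ classifies $w$ wrongly. We put negative errors before positive ones, and order errors $(b,C)$ with the same label by decreasing value of $\sum_{q_i\in C}2^i$. Thus
\begin{equation}\label{eq:order}
(b,C')\text{ comes before }(b,C)\quad\text{whenever } C\subsetneq C'.
\end{equation}
Let $\Err_T(\Hy)$ be the first error of $\Hy$ on $T$, or ``none''. On a sample it is computable in polynomial time by Proposition~\ref{prop:loops}.

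The algorithm $\LAcc$ starts with the constant coloring $\lo$ or with the empty list, according to the type. As long as $\Err_T(\M,\alpha)$ is an error $(b,C)$, it \emph{repairs} $\alpha$ by the appropriate rule below. When no error is left, it returns $(\M,\alpha)$.
\begin{description}
\item[Colorings.] Add $1$ to the color of each state of $C$ that has the least color in $C$. Fail if this exceeds $\hi$.
\item[Muller.] If $b=1$, add $C$ to the list. If $b=0$, fail.
\item[Rabin.] If $b=1$, add the pair $(C,Q\setminus C)$. If $b=0$, replace every pair $(G,B)$ that $C$ satisfies by $(G\setminus C,B)$, and fail if some $G\setminus C$ is empty.
\end{description}

\subsection{Correctness}

\begin{lemma}\label{lem:nofail}
If $(\M,\alpha^*)$ is consistent with $T$ for some condition $\alpha^*$ of the required type, then $\LAcc$ does not fail on $T$.
\end{lemma}

\begin{proof}
\emph{Colorings.} Let $\alpha^*$ be a coloring $\kappa^*$ with values in $[\lo..\hi]$. We claim that the current coloring $\kappa$ always has $\kappa\le\kappa^*$ pointwise. This holds at the start. For an error $(b,C)$, the numbers $\min\kappa(C)$ and $\min\kappa^*(C)$ have different parities, so the first is strictly smaller. A state $q$ that is raised therefore gets the color $\min\kappa(C)+1\le\min\kappa^*(C)\le\kappa^*(q)$.

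\emph{Muller.} Only members of $\alpha^*$ are added, so there is never a negative error.

\emph{Rabin.} Consider the pair created for a positive error $(1,C)$. The set $C$ satisfies a pair $(G^*,B^*)$ of $\alpha^*$; fix $q\in C\cap G^*$. If a negative error $(0,D)$ later modifies the created pair, then $D\subseteq C$, so $D$ avoids $B^*$. As $\alpha^*$ rejects $D$, the set $D$ also avoids $G^*$. Hence $q$ is never removed from the first component.
\end{proof}

\subsection{Bounding the number of repairs}

\begin{lemma}\label{lem:rounds}
The number of successful repairs made by $\LAcc$ is
\begin{enumerate}
\item at most $2n^2+(n+1)|T|$ on a sample $T$ of $|T|$ examples;
\item at most $2n^2+(n+1)kmn$ on $\Lambda_L$, if $L$ is accepted by an acceptor $\A$ of the required type with $m$ states and $k$ pairs or sets (take $k=0$ for colorings).
\end{enumerate}
\end{lemma}

\begin{proof}
A repair of a coloring increases the sum of the colors, so at most $2n^2$ succeed. For the other two types, let $C_1,C_2,\dots$ be the loops of the positive errors, in the order in which they are repaired. Once repaired, $C_i$ stays accepted; in the Rabin case this is because its pair is always $(G,Q\setminus C_i)$ with $\emptyset\ne G\subseteq C_i$. So the $C_i$ are distinct. A successful repair of a negative error removes a state from some such $G$. Hence $r$ positive errors allow at most $(n+1)r$ successful repairs in all. On a sample $r\le|T|$, which proves (1).

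For (2) we show that $r\le kmn$. By Lemma~\ref{lem:aut}, $\M$ is isomorphic to $\M_L$. So the state of $\A$ reached by a word determines the state of $\M$ reached by that word. Calling this map $f$, we have
\[
\Inf_\M(w)=f(\Inf_\A(w))\qquad\text{for all } w\in\Sigma^\omega .
\]
In the Muller case each $C_i$ is thus the image of a set on the list of $\A$, and $r\le k$.

In the Rabin case, let $\Hy_i$ be the hypothesis whose first error is $(1,C_i)$. Negative errors come first, so $\Hy_i$ has none. No loop of a negative word satisfies any of its pairs, and therefore these pairs are never modified afterwards. It follows that $\Hy_i$ rejects $C_j$ for every $j\ge i$.

For each $i$ choose an accepted loop $D_i$ of $\A$ with $f(D_i)=C_i$. \emph{Tag} the index $i$ with a pair of $\A$ that $D_i$ satisfies, together with a state of $D_i$. There are at most $km$ tags. Suppose that $i<j$ have the same tag. Then $D_i\cup D_j$ is a loop of $\A$ and satisfies the pair in the tag, so $C_i\cup C_j=\Inf_\M(w)$ for some $w\in L$. A pair that is satisfied by a union is satisfied by one of its parts, so $\Hy_i$ rejects $C_i\cup C_j$. Thus $(1,C_i\cup C_j)$ is an error of $\Hy_i$. Since $(1,C_i)$ was the first error, \eqref{eq:order} gives $C_j\subseteq C_i$, and hence $C_j\subsetneq C_i$. The loops with a given tag therefore form a strictly decreasing chain of nonempty subsets of $Q$, and each tag is used at most $n$ times.
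\end{proof}

\section{An inclusion algorithm for all six types}\label{sec:inc}

We first write every condition, and its negation, as a short disjunction of Streett conditions. Such disjunctions go back to~\cite{EL87}; see also~\cite{Bok18}.

\begin{lemma}\label{lem:streett}
Given a condition $\alpha$ on $Q$ of any of the six types, one can compute in polynomial time a list of Streett conditions such that a nonempty set is accepted by $\alpha$ iff it is accepted by a member of the list. The same holds with ``rejected by $\alpha$'' in place of ``accepted by $\alpha$''.
\end{lemma}

\begin{proof}
The requirements ``$C$ meets $Y$'' and ``$C$ avoids $Y$'' are the Streett conditions with the single pairs $(Q,Y)$ and $(Y,\emptyset)$. A conjunction of Streett conditions is obtained by concatenating their pairs.

For a Rabin condition, acceptance is the disjunction over its pairs $(G,B)$ of ``meets $G$ and avoids $B$'', and rejection is the Streett condition with the same pairs. For a Streett condition the two are exchanged. A coloring $\kappa$ is equivalent to the Rabin condition with a pair $(\kappa^{-1}(c),\{q\mid\kappa(q)<c\})$ for each odd color $c$ in use.

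For a Muller condition with $k$ sets, write subsets of $Q$ as bit strings of length $|Q|$. For a string $y$ of length at most $|Q|$, ``$C$ begins with $y$'' is a conjunction of requirements of the two kinds above. For acceptance, let $y$ range over the members of $\alpha$. For rejection, let $y$ range over the strings that are not a prefix of any member, although all their proper prefixes are. There are at most $2k|Q|+1$ of these, and $C\notin\alpha$ iff $C$ begins with one of them.
\end{proof}

\begin{proposition}\label{prop:diff}
Given acceptors $\A$ and $\Hy$ of any of the six types, one can compute in polynomial time a set $\Diff(\A,\Hy)\subseteq\sema{\A}\setminus\sema{\Hy}$ of words of the form $uv^\omega$ with the following property. For every $w\in\sema{\A}\setminus\sema{\Hy}$, there is a $w'\in\Diff(\A,\Hy)$ with $\Inf_\Hy(w)\subseteq\Inf_\Hy(w')$.
\end{proposition}

\begin{proof}
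Run the two automata in parallel. The loop of a word $w$ in this product projects onto $\Inf_\A(w)$ and $\Inf_\Hy(w)$. Take the list of Lemma~\ref{lem:streett} for acceptance by $\A$ and the list for rejection by $\Hy$, pull both back along the projections, and form all conjunctions of one member from each. This gives polynomially many Streett conditions $\gamma$ on the product, such that $w\in\sema{\A}\setminus\sema{\Hy}$ iff some $\gamma$ accepts the loop of $w$.

For each $\gamma$, start with the set $V$ of all product states. While some maximal loop $C$ in $V$ satisfies a pair $(G,B)$ of $\gamma$, delete the nonempty set $C\cap G$ from $V$. A loop $D\subseteq V$ accepted by $\gamma$ loses no state in this step. Indeed, if $D$ meets $C$ then $D\subseteq C$ by maximality, so $D$ avoids $B$ and must therefore avoid $G$. When the deletions stop, $\gamma$ accepts every maximal loop in $V$, and every loop accepted by $\gamma$ lies in one of them. Output a word for each of these maximal loops, using Proposition~\ref{prop:loops}.
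\end{proof}

\section{Constructing the characteristic sample}\label{sec:teacher}

\subsection{The teacher}

Let $\A$ be an acceptor and $L=\sema{\A}$. A sample $W\subseteq\Lambda_L$ \emph{settles} a call of $\Sep$ or $\Err$ if the call has the same value on all sets $T$ with $W\subseteq T\subseteq\Lambda_L$.

\begin{lemma}\label{lem:settle}
Given $\A$ and a call $\Sep(x,y)$ or $\Err(\Hy)$, a sample that settles the call can be computed in polynomial time.
\end{lemma}

\begin{proof}
For $\Sep(x,y)$, let $\A_x$ and $\A_y$ be $\A$ started in the states reached by $x$ and $y$. Let $W$ consist of the words $xz$ and $yz$ for $z\in\Diff(\A_x,\A_y)\cup\Diff(\A_y,\A_x)$, labeled according to $\A$. If $x\not\sim_L y$, then $W$ separates $x$ and $y$. If $x\sim_L y$, then no subset of $\Lambda_L$ does.

For $\Err(\Hy)$, let $W$ consist of $\Diff(\A,\Hy)$ labeled $1$ and $\Diff(\Hy,\A)$ labeled $0$. If $\Hy$ has no error on $\Lambda_L$, it has none on any subset. Otherwise let $(b,C)$ be its first error on $\Lambda_L$. By Proposition~\ref{prop:diff}, applied to $\Diff(\A,\Hy)$ or $\Diff(\Hy,\A)$, it has an error $(b,C')$ on $W$ with $C\subseteq C'$. (The proof of that proposition gives the containment of loops in both acceptors, so their order does not matter.) By~\eqref{eq:order}, $C'=C$. So $(b,C)$ is an error, and hence the first error, on every $T$ between $W$ and $\Lambda_L$.
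\end{proof}

On input $\A$, the teacher runs $\LAut$ and then $\LAcc$ on $\Lambda_L$. To answer a call, it computes a sample $W$ that settles the call and evaluates the call on $W$. It outputs the union $T_\A$ of all these samples. By Lemmas~\ref{lem:aut} and~\ref{lem:rounds}(2), the number of calls and the sizes of their arguments are polynomial in the size of $\A$. Hence the teacher runs in polynomial time.

\subsection{Efficient teachability}

\begin{theorem}\label{thm:main}
For each $X\in\{B,C,P,R,S,M\}$, the class $\IX$ is efficiently teachable with a polynomial time learner. In particular, it is identifiable in the limit using polynomial time and data. On every consistent sample that contains the teacher's output, the learner returns an IXA.
\end{theorem}

\begin{proof}
By Section~\ref{ssec:dual} we may assume $X\ne S$.

Let $T$ be any sample. It is consistent with its default acceptor, so $\LAut$ creates polynomially many states by Lemma~\ref{lem:aut}, and $\LAcc$ makes polynomially many repairs by Lemma~\ref{lem:rounds}(1). The learner thus runs in polynomial time. If $\LAcc$ fails, the output is the default acceptor. Otherwise the output has no error on $T$, and it is an IXA by Lemma~\ref{lem:aut}. In both cases it belongs to $\IX$ and is consistent with $T$.

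Now let $\A\in\IX$, $L=\sema{\A}$ and $T_\A\subseteq T\subseteq\Lambda_L$. Every call of the run on $\Lambda_L$ is settled by a subset of $T$. By induction on the number of calls, the run on $T$ is the same as the run on $\Lambda_L$. In that run $\M$ is isomorphic to $\M_L$, which carries a condition of type $X$ for $L$ because $\A\in\IX$. By Lemma~\ref{lem:nofail} the run does not fail. It therefore ends with an acceptor on $\M$ that has no error on $\Lambda_L$, that is, with an IXA for $L$. So $T_\A$ is characteristic.

Applying the teacher to a smallest acceptor for $L$ in $\IX$ gives the bound needed for identification in the limit.
\end{proof}

\subsection{Testing membership in the classes}

The results of~\cite[Section~16]{AF24} on recognizing the classes follow as well.

\begin{corollary}
Given a DXA $\A$, one can decide in polynomial time whether $\A\in\IX$, and if so construct an equivalent IXA.
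\end{corollary}

\begin{proof}
By duality assume $X\neq S$. The bound on the teacher's running time did not use $\A\in\IX$. If the run it simulates does not fail, it ends with an IXA for $\sema{\A}$. If the run fails, no such IXA exists, by Lemmas~\ref{lem:aut} and~\ref{lem:nofail}.
\end{proof}

\section{Discussion}\label{sec:disc}

We have reduced the theorem of Angluin and Fisman to a bound on one run of the learner and a procedure for replaying that run. As in their proof, the sample does not encode the text of the target acceptor. The learner's answer on a characteristic sample is its answer on $\Lambda_L$, so it depends on the language alone.

The hypothesis of full informativeness is used only to ensure that $\M_L$ carries a suitable condition, so that the repairs cannot fail. For other languages the learner would have to split classes of the right congruence, and our argument does not address the question in~\cite{AF24} of whether the full deterministic classes are efficiently teachable. The learner of Bohn and L\"oding for parity acceptors~\cite{BL23} and the congruence-based canonical model of Casares, L\"oding and Walukiewicz~\cite{CLW26} are natural starting points for that question.

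\end{document}
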